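\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\title[Stochastic bidomain equations with critical noise]{Global strong solutions of the stochastic bidomain equations with critical noise, and bounds without a maximum principle}
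\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bidomain equations with FitzHugh--Nagumo transport and current noise are shown to be globally well posed in dimensions $2\le d\le6$, for data in the critical spaces $B^{d/q-1}_{q,p}$ with $1<q<3d$ and for noise of scaling critical integrability. The gating variable need not be differentiable, and the conductivities need not be compatible at the boundary. The solution obeys $L^P$-bounds, $4\le P\le\infty$, which are linear in the stochastic convolution and independent of the initial potential. These bounds replace the maximum principle. They also give global solutions for conductance noise of quadratic growth with a small coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The bidomain model treats cardiac tissue as two superimposed anisotropic conductors, the intracellular and the extracellular medium. With FitzHugh--Nagumo transport and current noise, their potentials $u_i,u_e$ and the gating variable $w$ satisfy
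\begin{equation}\tag{S-BDE}\label{SBDE}
\left\{\begin{aligned}
\mathrm{d}u+\big(F(u)+w-\Div(a_1\nabla u_i)\big)\dd t&=h\dd W,\\
\mathrm{d}u+\big(F(u)+w+\Div(a_2\nabla u_e)\big)\dd t&=h\dd W,\\
\partial_tw+bw=cu,\qquad u&=u_i-u_e
\end{aligned}\right.
\qquad\text{in }(0,\infty)\times G,
\end{equation}
together with
\[
\nu\cdot a_1\nabla u_i=\nu\cdot a_2\nabla u_e=0\ \text{ on }\Gamma=\partial G,\qquad u(0)=u_0,\quad w(0)=w_0 .
\]
Here $G\subset\R^d$ is a bounded domain with outer normal $\nu$, the matrices $a_1,a_2$ are the conductivities, $W$ is a cylindrical Wiener process on a separable Hilbert space $\cH$, and
\[
F(u)=u(u-a)(u-1),\qquad 0<a<1,\quad b,c>0 .
\]
Eliminating $u_i$ and $u_e$ leads to
\begin{equation}\label{eq:main}
\mathrm{d}u+(\aA u+F(u)+w)\dd t=h\dd W,\qquad \partial_tw+bw=cu,
\end{equation}
where $\aA$ is the \emph{bidomain operator}. It is nonlocal, and neither a maximum principle nor the usual $L^q$-energy inequalities with $q\neq2$ are available for it.

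The variational theory of the deterministic system is due to Colli Franzone and Savar\'e \cite{CS}, and $\aA$ was introduced by Bourgault, Coudi\`ere and Pierre \cite{BCP}. Giga and Kajiwara \cite{GK} proved resolvent estimates in $L^q$. Hieber and Pr\"uss established a bounded $H^\infty$-calculus \cite{HP2} and global well-posedness in critical spaces for $d\le4$ \cite{HP1}. These $L^q$-results assume that
\begin{equation}\label{eq:comp}
a_2\nu\ \text{ is parallel to }\ a_1\nu\quad\text{on }\Gamma .
\end{equation}

For the stochastic system, weak solutions were constructed by Bendahmane and Karlsen \cite{BK} and by Hieber, Misiats and Stanzhytskyi \cite{HMS}. Kapustyan, Misiats and Stanzhytskyi \cite{KMS} obtained global strong solutions for several ionic models when $d=2$. The work closest to ours is that of Hieber, Hussein and Saal \cite{HHS}. Assuming \eqref{eq:comp}, they prove global strong well-posedness for $d=2,3$ and $u_0\in B^{d/q-1}_{q,p}(G)$ with $2\le q\le2d$. For $d=3$ they require $w_0\in H^{1,2}(G)$, and the coefficient $h$ must either take values in $L^6(G)$ or have one spatial derivative.

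In this article we prove the following for $2\le d\le6$, without \eqref{eq:comp}. We write $z$ for the stochastic convolution of $h$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} is globally well posed for
\[
u_0\in B^{d/q-1}_{q,p}(G),\ 1<q<3d,\qquad w_0\in L^m(G),\ m>d/3,\qquad h\in L^s_tL^r_x,\ \tfrac2s+\tfrac dr\le2,
\]
where $s,r\ge2$ and $m\geq1$ (Theorem~\ref{thm:main}). The condition on $h$ includes the scaling critical case. For $d=5,6$ the result appears to be new even when $h=0$.
\item For every $u_0\in L^2(G)$ and $4\le P\le\infty$,
\[
\big\|(|u|-C_1t^{-1/2})_+\big\|_{L^P_{t,x}}\le C\big(1+\|z\|_{L^P_{t,x}}+\|w_0\|_{L^{P/3}}^{1/3}\big),
\]
with constants independent of $u_0$ (Theorem~\ref{thm:LP}).
\item Global strong solutions exist for conductance noise $h=H(x,u)$ with $|H(x,u)|\le\kappa u^2+K$ and $\kappa$ small. In particular, every subquadratic growth is allowed (Theorem~\ref{thm:mult}).
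\end{enumerate}
We do not know whether $d\ge7$ can be reached or whether the smallness of $\kappa$ can be removed. Noise that is white in space is not treated.

The proofs rest on a G\aa rding inequality for $\aA$ with an \emph{integrable} polynomial weight. It yields the linear $L^q$-theory. It also localises the energy estimates for the unforced equation $\partial_tU+\aA U+U^3=0$, and this gives $\|U(t)\|_\infty\le Ct^{-1/2}$ regardless of $U(0)$. We then compare $u$ with such solutions $U$ on time intervals of doubling length. The comparison takes place in a scale invariant norm and involves no derivatives of $z$ or $w$. Finally, the $L^P$-bounds come from interpolating between the resulting $L^\infty$-bound and the monotonicity of the cube.

Several ingredients have a history. Weighted estimates for semigroups go back to Davies \cite{Da}, and our local theory follows Giga \cite{Gi}. Differentiation in time is used for the bidomain system in \cite{HP1}, and the rescaling approach to universal bounds is that of \cite{PQS}. For the Laplacian, bounds of type (ii) in the supremum norm were derived from the maximum principle by Moinat and Weber \cite{MW}, and results of type (iii) are due to Salins \cite{Sa} and to Agresti and Veraar \cite{AV}. The interpolation step is a nonlinear Marcinkiewicz argument in the spirit of Tartar \cite{Ta}.

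\section{Preliminaries}\label{sec:pre}

The following assumption is in force throughout. It is assumption (BD) of \cite{HHS} with \eqref{eq:comp} deleted.

\smallskip\noindent
{\bf Assumption (A):} $G\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$-domain, and $a_1,a_2\in W^{1,\infty}(G;\R^{d\times d})$ are symmetric and uniformly positive definite.
\smallskip

We write $\|\cdot\|_m$ for the norm of $L^m(G)$, and put $Q_T=(0,T)\times G$ and $H^{-1,q}=H^{1,q'}(G)^*$. Unless stated otherwise, $C$, $c_0>0$ and the constants in $\lesssim$ depend only on $G,a_1,a_2,a,b,c$ and on the exponents involved. For $x_0\in\overline G$ let $G_r=G\cap B_r(x_0)$, $\Gamma_r=\Gamma\cap B_r(x_0)$ and
\[
\av{f}_{m,r}=\Big(r^{-d}\int_{G_r}|f|^m\Big)^{1/m},\qquad \osc_rf=\inf_{\ell\in\mathbb C}\av{f-\ell}_{2,r}.
\]

\subsection{The bidomain operator}

Let $\mathsf a\in\{a_1,a_2,a_1+a_2\}$. We say that $\phi\in H^{1,2}(G)$ \emph{solves} $(\mathsf a,g)$ if $\int\mathsf a\nabla\phi\cdot\nabla\psi=\int g\psi$ for all $\psi\in H^{1,2}(G)$. We use the Poincar\'e inequality and three classical estimates for this scalar conormal problem, see \cite[Ch.~2]{Gr} and \cite[Ch.~2--3]{Tr}. They hold uniformly for $x_0\in\overline G$ and $0<r\le\rho\le8(1+\diam G)$.
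\begin{itemize}
\item[(P)] There is $N\ge1$ with $\osc_rf\lesssim r\av{\nabla f}_{2,Nr}$ for all $f\in H^{1,2}(G)$.
\item[(E1)] If $\phi$ solves $(\mathsf a,g)$ and $1<q<\infty$, then $\|\nabla\phi\|_{H^{1,q}}\lesssim\|g\|_q$.
\item[(E2)] If $\int\mathsf a\nabla\phi\cdot\nabla\psi=0$ for all $\psi$ supported in $B_\rho(x_0)$, then $\osc_r\phi\lesssim(r/\rho)\osc_\rho\phi$.
\item[(E3)] If $\phi$ solves $(\mathsf a,g)$, $2\le m\le n\le\infty$ and $\frac1m-\frac1n\le\frac1d$, then $\av{\phi}_{n,r}\lesssim\av{\phi}_{2,2r}+r^2\av{g}_{m,2r}$.
\end{itemize}

For $u\in H^{1,2}(G)$ let $u_1\in H^{1,2}(G)$ be the function with mean zero such that
\[
\int_G(a_1+a_2)\nabla u_1\cdot\nabla\psi=\int_Ga_2\nabla u\cdot\nabla\psi\qquad\text{for all }\psi\in H^{1,2}(G).
\]
Put $u_2=u-u_1$ and $Du=(\nabla u_1,\nabla u_2)$. Then
\begin{equation}\label{eq:form}
\fa(u,\psi):=\int_Ga_1\nabla u_1\cdot\nabla\bar\psi=\int_Ga_2\nabla u_2\cdot\nabla\bar\psi
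=\sum_{k=1,2}\int_Ga_k\nabla u_k\cdot\nabla\overline{\psi^{(k)}}
\end{equation}
for \emph{every} splitting $\psi=\psi^{(1)}+\psi^{(2)}$ in $H^{1,2}(G)$. Choosing $\psi^{(k)}=\psi_k$ shows that $\fa$ is symmetric and that $\fa(u,u)\approx\|\nabla u\|_2^2$. The bidomain operator $\aA$ is the self-adjoint operator in $L^2(G)$ associated with $\fa$, and $S(t)=e^{-t\aA}$.

If $u\in\cD(\aA)$, then $u_k$ solves $(a_k,\aA u)$ for $k=1,2$. Hence $\aA^{-1}=A_1^{-1}+A_2^{-1}$ on functions with mean zero, where $A_k$ is the conormal realisation of $-\Div(a_k\nabla\,\cdot)$. So $\aA$ is the operator of \cite{HP2,HHS} when \eqref{eq:comp} holds. With $u_i=u_1$ and $u_e=-u_2$, the system \eqref{SBDE} becomes \eqref{eq:main}.

\subsection{Weighted estimates and the semigroup}

For $x_0\in\overline G$ and $0<R\le1$ let
\[
\omega(x)=\big(1+|x-x_0|^2/R^2\big)^{-(2d+1)/4},\qquad\|f\|_\omega^2=\int_G\omega|f|^2,\qquad
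E_\omega(u)=\sum_k\int_G\omega\,a_k\nabla u_k\cdot\nabla\bar u_k .
\]
Thus $E_\omega(u)\approx\|Du\|_\omega^2$ and $\int\omega\lesssim R^d$. By \eqref{eq:form},
\begin{equation}\label{eq:bdd}
|\fa(u,\omega\psi)|\lesssim\|Du\|_\omega\big(\|\nabla\psi\|_\omega+R^{-1}\|\psi\|_\omega\big).
\end{equation}

\begin{lemma}[Weighted G\aa rding inequality]\label{lem:garding}
For every $\eps>0$ there is $C_\eps$, independent of $x_0$ and $R$, such that
\[
|\fa(u,\omega u)-E_\omega(u)|\le\eps E_\omega(u)+C_\eps R^{-2}\|u\|_\omega^2,\qquad u\in H^{1,2}(G).
\]
\end{lemma}

\begin{proof}
We use the trace inequality $\|f\|_{L^2(\Gamma)}^2\lesssim\|f\|_2\|f\|_{H^{1,2}}$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:press}
\osc_rf_1\lesssim r^{-d/2}\big(\|f\|_2+r^{1/2}\|f\|_{L^2(\Gamma)}\big),\qquad f\in H^{1,2}(G).
\end{equation}
Let $g$ be supported in $G_r$, with mean zero and $\|g\|_2=1$, and let $\phi$ solve $(a_1+a_2,g)$. Then $\|\nabla\phi\|_2\lesssim r$ by (P), and $\|\nabla\phi\|_{H^{1,2}}\lesssim1$ by (E1). Hence $\|\nabla\phi\|_{L^2(\Gamma)}\lesssim r^{1/2}$. The claim follows by duality from
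\[
\int_Gf_1g=\int_Ga_2\nabla f\cdot\nabla\phi=-\int_Gf\Div(a_2\nabla\phi)+\int_\Gamma f\,\nu\cdot a_2\nabla\phi .
\]

\emph{Step 2.} Put $r_j=2^jR$ and
\[
N_j=r_j^{-d/2}\big(\|u\|_{L^2(G_{r_j})}+r_j^{1/2}\|u\|_{L^2(\Gamma_{r_j})}\big),\qquad\Theta=\sum_{j\ge0}2^{-j}N_j .
\]
Choose smooth $0\le\eta_j\le1$, supported in $B_{r_j}(x_0)$ and equal to $1$ on $B_{r_{j-1}}(x_0)$. Let $n\geq0$ be the first index with $r_n>\diam G$. For $0\le i\le n$ write $u$ as the finite sum
\[
u=\eta_{i+2}u+\sum_{j\ge i+3}(\eta_j-\eta_{j-1})u .
\]
By \eqref{eq:press}, the first term contributes at most $CN_{i+2}$ to $\osc_{r_i}u_1$. The $j$-th term $f$ vanishes on $B_{r_{j-2}}(x_0)$, so (E2) and \eqref{eq:press} give $\osc_{r_i}f_1\lesssim2^{i-j}\osc_{r_{j-2}}f_1\lesssim2^{i-j}N_j$. Therefore $\osc_{r_i}u_1\lesssim2^i\Theta$.

Let $\ell$ be the mean of $u_1$ over $G_R$. Telescoping the means gives $\av{u_1-\ell}_{2,r_i}\lesssim2^i\Theta$. Since $|\nabla\omega|\lesssim\omega/(R+|x-x_0|)$, it follows that
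\[
\int_G|u_1-\ell|^2\frac{|\nabla\omega|^2}{\omega}\lesssim\sum_{i\le n}r_i^{d-2}\,2^{-i(d+1/2)}\,4^i\Theta^2\lesssim R^{d-2}\Theta^2 .
\]
By Cauchy--Schwarz, $\Theta^2\lesssim\sum_j2^{-7j/4}N_j^2$. Moreover $\omega\gtrsim2^{-j(d+1/2)}$ on $B_{r_j}(x_0)$. Hence
\[
R^{d-2}\Theta^2\lesssim R^{-2}\|u\|_\omega^2+R^{-1}\int_\Gamma\omega|u|^2\lesssim R^{-2}\|u\|_\omega^2+R^{-1}\|u\|_\omega\|\nabla u\|_\omega ,
\]
where the last step is the trace inequality for $\omega^{1/2}u$.

\emph{Step 3.} Let $\phi_1=u_1-\ell$ and $\phi_2=u-\phi_1$. Using $\psi^{(k)}=\omega\phi_k$ in \eqref{eq:form}, we get
\[
|\fa(u,\omega u)-E_\omega(u)|=\Big|\sum_k\int_G\bar\phi_k\,a_k\nabla u_k\cdot\nabla\omega\Big|
\lesssim\|Du\|_\omega\big(R^{-2}\|u\|_\omega^2+R^{-1}\|u\|_\omega\|Du\|_\omega\big)^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:semigroup}
Let $0<t\le1$ and $1<q<\infty$.
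\begin{enumerate}[(a)]
\item $\|S(t)\|_{L^m\to L^n}\lesssim t^{-\frac d2(\frac1m-\frac1n)}$ for $1\le m\le n\le\infty$. Moreover,
\begin{equation}\label{eq:uloc}
\|S(r^2)f\|_\infty\lesssim\sup_{x_0\in\overline G}\av{f}_{2,r},\qquad0<r\le1 .
\end{equation}
\item $S$ is a bounded analytic $C_0$-semigroup on $L^q(G)$. Its generator $-\aA_q$ satisfies $\cD(\aA_q)\subset H^{2,q}(G)$, and $\aA_q$ has maximal $L^p$-regularity on bounded intervals for $1<p<\infty$.
\item $\|S(t)\|_{H^{-1,q}\to L^q}\lesssim t^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\theta<\pi/2$ and let $|\arg\zeta|\le\theta$. Lemma~\ref{lem:garding} with $\eps=\cos\theta$ gives
\[
\tfrac{\mathrm d}{\mathrm d\sigma}\|S(\sigma\zeta)f\|_\omega^2\le C|\zeta|R^{-2}\|S(\sigma\zeta)f\|_\omega^2 .
\]
So $\|S(\zeta)f\|_\omega\lesssim\|f\|_\omega$ for $|\zeta|\le2R^2$. Now let $|\zeta|=R^2$ and $f^j=\aA^jS(\zeta)f$. Cauchy's formula in a larger sector, followed by Lemma~\ref{lem:garding}, yields
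\[
\|f^j\|_\omega+R\|Df^j\|_\omega\lesssim R^{-2j}\|f\|_\omega,\qquad0\le j\le d .
\]
The function $(f^j)_k$ solves $(a_k,f^{j+1})$. Apply (E3) and (P) to it, after subtracting a constant, and add the results for $k=1,2$. For $2^{-d}R\le r\le R$ and $m,n$ as in (E3) this gives
\[
\av{f^j}_{n,r}\lesssim R^{-d/2-2j}\|f\|_\omega+R^2\av{f^{j+1}}_{m,2r}.
\]
At most $d$ iterations lead from $m=2$ to $n=\infty$. We arrive at
\begin{equation}\label{eq:pointwise}
|S(\zeta)f(x)|^2\lesssim\int_Gk_R(x-y)|f(y)|^2\dd y,\qquad k_R(x)=R^{-d}\big(1+|x|^2/R^2\big)^{-(2d+1)/4},
\end{equation}
with $R=\min\{|\zeta|^{1/2},1\}$. Here the case $|\zeta|>1$ follows from the case $|\zeta|=1$, because $S$ is contractive on $L^2(G)$ and $k_1\gtrsim1$ on $G-G$.

Since $k_1$ is integrable, \eqref{eq:pointwise} implies \eqref{eq:uloc} by a covering argument. It also implies the first part of (a) for $m\ge2$, by Young's inequality. The other cases follow by duality and composition.

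Let $q\ge2$, $0\le g\in L^{(q/2)'}$ and $|\arg\zeta_j|\le\theta$. With $M$ the Hardy--Littlewood maximal operator, \eqref{eq:pointwise} gives
\[
\int_G\sum_j|S(\zeta_j)f_j|^2g\lesssim\int_G\sum_j|f_j|^2\,Mg .
\]
So $\{S(\zeta):|\arg\zeta|\le\theta\}$ is $\mathcal R$-bounded on $L^q(G)$. By duality the same holds for $1<q<2$. Analyticity and strong continuity carry over from $L^2(G)$ by density and interpolation. By Weis' theorem \cite{We}, $\mathcal R$-boundedness of the semigroup on a sector implies maximal regularity.

By (E1), $\|\nabla S(t)f\|_{H^{1,q}}\lesssim\|\aA S(t)f\|_q$. Letting $t\to0$ gives $\cD(\aA_q)\subset H^{2,q}(G)$. Interpolation gives $\|S(t)\|_{L^{q'}\to H^{1,q'}}\lesssim t^{-1/2}$, and (c) is the dual estimate.
\end{proof}

We shall write
\[
\cK_{t_0}g(t)=\int_{t_0}^tS(t-\sigma)g(\sigma)\dd\sigma .
\]
A function $v\in C(J;L^1(G))$ is a \emph{mild solution} of $\partial_tv+\aA v=g$ on an interval $J$ if $v(t)=S(t-t_0)v(t_0)+\cK_{t_0}g(t)$ for all $t_0<t$ in $J$.

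\subsection{Stochastic convolutions}

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ be a filtered probability space carrying $W$. The coefficient $h$ is $\cH$-valued and progressively measurable, and $|h|$ denotes its norm in $\cH$. For $\lambda\ge1$ put
\[
z(t)=\int_0^tS(t-\sigma)h(\sigma)\dd W(\sigma),\qquad
z_\lambda(t)=\int_0^te^{-\lambda^2(t-\sigma)}S(t-\sigma)h(\sigma)\dd W(\sigma),
\]
so that $z=z_\lambda+\lambda^2\cK_0z_\lambda$. We call $(\alpha,\beta)$ a \emph{Serrin pair} if
\[
\frac2\alpha+\frac d\beta=1,\qquad3<\alpha<\infty,\qquad\beta\ge3 .
\]

\begin{lemma}\label{lem:stoch}
Let $0<T<\infty$. The constants below may depend on $T$.
\begin{enumerate}[(a)]
\item Let $2\le s,r<\infty$ and $\frac2s+\frac dr\le2$. There is a Serrin pair with $\beta>3$ such that $h\in L^s(0,T;L^r(G;\cH))$ a.s.\ implies $z\in L^\alpha(0,T;L^\beta(G))$ a.s.
\item If $d+2<m<\infty$, then $\E\|z\|^m_{C([0,T];L^\infty(G))}\lesssim\E\int_{Q_T}|h|^m$.
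\item If $2\le m<\infty$, then $\E\int_{Q_T}|z_\lambda|^m\lesssim\lambda^{-m}\,\E\int_{Q_T}|h|^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Burkholder's inequality in a space $Y$ of martingale type $2$, see \cite{NVW}:
\[
\E\Big\|\int\Phi\dd W\Big\|_Y^n\lesssim\E\Big(\int\|\Phi\|_{\gamma(\cH,Y)}^2\dd\sigma\Big)^{n/2}.
\]
Recall that $\gamma(\cH,L^m(G))=L^m(G;\cH)$, and that $\gamma$-norms respect composition with bounded operators.

(a) By stopping we may assume that the norm of $h$ is bounded on $\Omega$. By lowering $s$ and $r$ we may assume $\frac2s+\frac dr=2$.

Suppose $s>2$. Then $2\le r<d$. Take a Serrin pair with $\alpha>s$, and put $\mu=\frac dr-\frac d\beta=1-\frac2s+\frac2\alpha\in(0,1)$. Then
\[
\E\|z(t)\|_\beta^\alpha\lesssim\E\Big(\int_0^t(t-\sigma)^{-\mu}\|h(\sigma)\|_r^2\dd\sigma\Big)^{\alpha/2}.
\]
Integrate in $t$ and apply the Hardy--Littlewood--Sobolev inequality from $L^{s/2}$ to $L^{\alpha/2}$.

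Suppose $s=2$. Then $r=d$. Take $\alpha=\max\{4,d\}$ and $Y=L^\alpha(0,T;L^\beta(G))$. Since $\alpha\ge d$, Proposition~\ref{prop:semigroup}(a) and the Marcinkiewicz theorem give $\|S(\cdot)f\|_Y\lesssim\|f\|_d$, as in \cite{Gi}. Apply Burkholder's inequality in $Y$ to $\Phi(\sigma)=\one_{(\sigma,T)}S(\cdot-\sigma)h(\sigma)$.

(b) Choose $\frac{d+2}{2m}<\mu<\frac12$. The factorisation formula \cite{DZ} reads $z(t)=C\int_0^t(t-\sigma)^{\mu-1}S(t-\sigma)y(\sigma)\dd\sigma$, where $\E\int_{Q_T}|y|^m\lesssim\E\int_{Q_T}|h|^m$. Now use the $L^m$-$L^\infty$ bound for $S$ and H\"older's inequality.

(c) Apply Burkholder's inequality in $L^m(G)$, and then Young's inequality in time with the kernel $e^{-2\lambda^2t}$.
\end{proof}

\section{Local existence in critical spaces}\label{sec:local}

Solving the equation for $w$ gives
\[
w=e^{-bt}w_0+\cM u,\qquad\cM u(t)=c\int_0^te^{-b(t-\sigma)}u(\sigma)\dd\sigma .
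\]
The mild form of \eqref{eq:main} is therefore the pathwise equation
\begin{equation}\label{eq:mild}
u=\xi-\cK_0\big(F(u)+\cM u\big),\qquad\xi=S(\cdot)u_0+z-\cK_0(e^{-b\,\cdot}w_0).
\end{equation}

\subsection{A scale invariant setting}

Fix a finite set $\cP$ of Serrin pairs, which may be empty. For a bounded interval $I$ put
\[
\|f\|_I=\inf\Big\{|I|^{1/2}\|f_0\|_{L^\infty(I\times G)}+\sum_{(\alpha,\beta)\in\cP}\|f_\alpha\|_{L^{\alpha,\infty}(I;L^\beta(G))}\ :\ f=f_0+\sum_{(\alpha,\beta)\in\cP} f_\alpha\Big\}.
\]
Let $\cX(I)$ be the closure of $L^\infty(I\times G)$ in this norm. It contains $L^\alpha(I;L^\beta(G))$ for $(\alpha,\beta)\in\cP$. Clearly $\|1\|_I\le|I|^{1/2}$, and $\|f\|_{I'}\le\|f\|_I$ for $I'\subset I$. Approximation by bounded functions shows that
\begin{equation}\label{eq:small}
\lim_{\tau\to0}\ \sup\{\|f\|_{I'}:I'\subset I,\ |I'|\le\tau\}=0,\qquad f\in\cX(I).
\end{equation}
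If $\cP\ne\emptyset$, it also shows that $\|f\|_{I'}$ is continuous in the right endpoint of $I'$.

\begin{lemma}\label{lem:tri}
Let $I=(t_0,t_1)$ with $|I|\le1$, let $I'\subset I$ be an interval, and let $f,g,k\in\cX(I)$.
\begin{enumerate}[(a)]
\item $\cK_{t_0}(\one_{I'}fgk)\in\cX(I)\cap C(\overline I;L^1(G))$, and
\[
\|\cK_{t_0}(\one_{I'}fgk)\|_I\lesssim(|I|/|I'|)^{1/2}\,\|f\|_{I'}\|g\|_{I'}\|k\|_{I'} .
\]
\item If $Y=L^{\alpha_1}(I;L^{\beta_1}(G))$ with $3\le\alpha_1,\beta_1<\infty$, then $\|\cK_{t_0}(fg\phi)\|_Y\lesssim\|f\|_I\|g\|_I\|\phi\|_Y$.
\item $\displaystyle\|\cK_{t_0}f\|_{L^\infty(I\times G)}+\int_I\big(\|S(|I|)f(t)\|_\infty+\|f(t)\|_d\big)\dd t\lesssim|I|^{1/2}\|f\|_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use H\"older's and Young's inequalities in Lorentz spaces \cite{ON}.

(a) Normalise the three norms to be $1$ and decompose $f,g,k$ on $I'$ as in the definition. Since $|fgk|\le|f|^3+|g|^3+|k|^3$, the product is a finite sum of functions, each dominated by a constant times the cube of a single component.

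A term dominated by $f_0^3$ is mapped by $\cK_{t_0}$ to a function bounded by $C|I'|\,|I'|^{-3/2}$. A term dominated by $f_\alpha^3$ lies in $L^{\alpha/3,\infty}(I;L^{\beta/3})\subset L^1(I\times G)$. We have $\|S(t)\|_{L^{\beta/3}\to L^\beta}\lesssim t^{-d/\beta}=t^{2/\alpha-1}$, and convolution with $t^{2/\alpha-1}$ maps $L^{\alpha/3,\infty}$ to $L^{\alpha,\infty}$. This proves the estimate. Bounded $f,g,k$ give a bounded result, so membership in $\cX(I)$ follows by density.

(b) Argue in the same way with $|fg|\le f^2+g^2$. The component $f_0$ is immediate. For $f_\alpha$ note that $\frac2\beta+\frac1{\beta_1}\le1$ and $\frac1\varrho:=\frac2\alpha+\frac1{\alpha_1}<1$. The function $\|f_\alpha\|_\beta^2\|\phi\|_{\beta_1}$ lies in $L^{\varrho,\alpha_1}(I)$, and convolution with $t^{2/\alpha-1}$ maps this space to $L^{\alpha_1}(I)$.

(c) This is checked for each component, using $\|S(t)\|_{L^\beta\to L^\infty}\lesssim t^{-d/(2\beta)}$, $\frac1\alpha+\frac d{2\beta}=\frac12$ and $\beta>d$.
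\end{proof}

On longer intervals the same operators are bounded, with constants depending on the length.

\subsection{Critical data and maximal solutions}

For $q<d$ let $B^{d/q-1}_{q,p}(G)$ be the usual Besov space. For $q\ge d$ let it be $(H^{-1,q},H^{1,q})_{d/(2q),p}$, as in \cite{HHS}.

\begin{lemma}\label{lem:data}
Let $1<q<3d$, $1\le p<\infty$, $1\le m<\infty$ and $m>d/3$. For a suitable $\cP$, the maps $u_0\mapsto S(\cdot)u_0$ and $g\mapsto\cK_0g$ are bounded from $B^{d/q-1}_{q,p}(G)$ and from $L^\infty(0,T;L^m(G))$, respectively, to $\cX(0,T)$.
\end{lemma}

\begin{proof}
Since $q<3d$, there is a Serrin pair with $\beta\ge q$. By Sobolev embedding, $B^{d/q-1}_{q,p}$ embeds into $B^{d/\beta-1}_{\beta,p}=(H^{-1,\beta},L^\beta)_{d/\beta,p}$. Proposition~\ref{prop:semigroup}(a),(c) and interpolation give $\|S(t)u_0\|_\beta\lesssim t^{-1/\alpha}\|u_0\|_{B^{d/\beta-1}_{\beta,p}}$. Bounded functions are dense in the latter space, so $S(\cdot)u_0\in\cX(0,T)$.

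Since $m>d/3$, there is also a Serrin pair with $\frac1m-\frac1\beta<\frac2d$. For this pair, $\cK_0g\in L^\infty(0,T;L^\beta(G))$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\cP\ne\emptyset$, and let $\xi\in\cX(0,T)$ for all $T$. There are $T_{\max}\in(0,\infty]$ and a unique maximal solution $u$ of \eqref{eq:mild} with $u\in\cX(0,T')$ for all $T'<T_{\max}$. For such $T'$, the solution depends continuously on $\xi$ in $\cX(0,T')$. Moreover, there is $\eps_0>0$ with the following property: if $T_{\max}<\infty$, then
\begin{equation}\label{eq:blowup}
\sup_{T'<T_{\max}}\|u\|_{(t_0,T')}>\eps_0\qquad\text{whenever }t_0\geq0,\ 0<T_{\max}-t_0\le\eps_0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $u$ is known on $(0,t_0)$, where $t_0\ge0$. On $I=(t_0,t_1)$ the equation reads $u=g-\mathcal N(u)$, where
\[
g=\xi-\cK_0\big(\one_{(0,t_0)}F(u)+\cM(\one_{(0,t_0)}u)\big),\qquad\mathcal N(u)=\cK_{t_0}\big(F(u)+\cM(\one_Iu)\big).
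\]
The function $g$ belongs to $\cX(0,T)$ for all $T$. The operator $\cM$ is bounded on $\cX(I)$. Thus Lemma~\ref{lem:tri}(a), with some factors equal to $1$, gives for $|I|\le1$
\begin{equation}\label{eq:lip}
\|\mathcal N(u)-\mathcal N(u')\|_I\lesssim\big(|I|+\|u\|_I^2+\|u'\|_I^2\big)\|u-u'\|_I .
\end{equation}
Choose $\eps_0$ so that $\mathcal N$ has Lipschitz constant $\frac12$ on the ball of radius $6\eps_0$ whenever $|I|\le2\eps_0$. For such $I$ there is a solution as soon as $\|g\|_I\le3\eps_0$. In view of \eqref{eq:small}, this gives local existence, and \eqref{eq:lip} gives uniqueness.

The linearisation of \eqref{eq:mild} at $u$ is the identity plus a Volterra operator which has small norm on short intervals. It is therefore invertible on $\cX(0,T')$, and the implicit function theorem gives continuous dependence.

If \eqref{eq:blowup} fails for some $t_0$, then $\|g\|_{(t_0,T')}\le2\eps_0$ for all $T'<T_{\max}$. By continuity, $\|g\|_{(t_0,t_1)}\le3\eps_0$ for some $t_1\in(T_{\max},t_0+2\eps_0)$. Then $u$ extends to $(0,t_1)$, which is a contradiction.
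\end{proof}

\section{Global existence for $2\le d\le6$}\label{sec:global}

\subsection{Global existence for current noise}

We say that a function is \emph{of Serrin class} on $(0,T)$ if it lies in $\cX(0,T)$ for some finite $\cP$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2\le d\le6$, assume (A), and let $0<T<\infty$. Let
\[
1<q<3d,\qquad1\le p,m<\infty,\quad m>\tfrac d3,\qquad2\le s,r<\infty,\quad\tfrac2s+\tfrac dr\le2 .
\]
Let $u_0$ and $w_0$ be $\mathcal F_0$-measurable with values in $B^{d/q-1}_{q,p}(G)$ and $L^m(G)$, and let $h\in L^s(0,T;L^r(G;\cH))$ a.s. Then the following holds almost surely.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:main} has a unique mild solution $(u,w)$ on $(0,T)$ with $u$ of Serrin class. It is adapted, and $u$ depends continuously on $(u_0,w_0,z)$.
\item Let $1<p_1<\infty$ and $\max\{1,\frac d3\}<q_1\le m$, and suppose that $z\in L^{3p_1}(0,T;L^{3q_1}(G))$. Then, for all $\delta\in(0,T)$,
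\begin{align*}
v=u-z&\in H^{1,p_1}(\delta,T;L^{q_1}(G))\cap L^{p_1}(\delta,T;\cD(\aA_{q_1})),\\
w&\in C([0,T];L^{q_1}(G))\cap H^{1,p_1}(\delta,T;L^{q_1}(G)).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
(i) The only property of the noise used in the proof is that $z$ is of Serrin class. If $m>1$, then Lemma~\ref{lem:stoch}(a) shows that the hypothesis of (b) is met for suitable $p_1,q_1$. So the solution is strong.

(ii) The natural scaling is $u\mapsto\lambda u(\lambda^2t,\lambda x)$, $h\mapsto\lambda^2h(\lambda^2t,\lambda x)$. It preserves the norm of $h$ exactly when $\frac2s+\frac dr=2$. For $d=3$ the theorem covers $h\in L^4(0,T;L^2(G;\cH))$, and hence every trace class noise in $L^2(G)$. The condition $q<3d$ means $\frac dq-1>-\frac23$. The same threshold appears for the cubic heat equation, which exhibits norm inflation in $B^\sigma_{\infty,\infty}$ for $\sigma\le-\frac23$ \cite{COW}.

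(iii) Under Assumption (S) of \cite{HHS}, $h$ satisfies our hypothesis, after a Sobolev embedding in the second case of (S). Moreover $z\in L^{3p}(0,T;L^{3q}(G))$ by \cite[Section~3.1]{HHS}. So (b) gives the regularity on $(\delta,T)$ asserted in \cite[Theorems~4.1 and~4.5]{HHS}, for all $w_0\in L^q(G)$. Once the local solutions of \cite{HHS} have become strong, they lie in $L^{3p}_tL^{3q}_x$ and are thus of Serrin class. By (i) they are continued for all time.
\end{remark}

The proof uses two a priori bounds. The first concerns the unforced equation, and it is the only place where $d\le6$ is needed.

\begin{lemma}[\textit{A priori} bound for the unforced equation]\label{lem:unforced}
There are $\tau_G\in(0,1]$ and $C_0\ge1$ such that, for every $U_0\in L^\infty(G)$, the problem $\partial_tU+\aA U+U^3=0$, $U(0)=U_0$, has a bounded mild solution on $(0,\tau_G]$, and
\[
\|U(t)\|_\infty\le C_0\min\{\|U_0\|_\infty,\,t^{-1/2}\},\qquad0<t\le\tau_G .
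\]
\end{lemma}

\begin{proof}
A contraction argument in $L^\infty$ gives a solution with $\|U(t)\|_\infty\lesssim\|U_0\|_\infty$ for $t\le\min\{1,c_0\|U_0\|_\infty^{-2}\}$. It continues as long as it stays bounded. It therefore suffices to prove $\|U(t)\|_\infty\lesssim t^{-1/2}$ on the interval of existence. For $t>0$ the solution is smooth in time with values in $\cD(\aA_q)$, $q<\infty$, see \cite[Ch.~3]{He}. This justifies the computations below.

Take $\tau_G=\min\{1,(\diam G)^2/16\}$. The main task is to find $\gamma\in(0,\frac14]$ such that
\begin{equation}\label{eq:morrey}
\av{U(t)}_{2,r}\lesssim r^{-1}(r/\sqrt t)^\gamma,\qquad x_0\in\overline G,\quad0<r\le\tfrac12\sqrt t,\quad t\le\tau_G .
\end{equation}
Fix $x_0$ and $t$, and let $R=\sqrt t$. The equation and all inequalities used in Steps 1--3 are invariant under the dilation $U\mapsto RU(R^2\sigma,x_0+Rx)$. We may thus assume $x_0=0$ and $t=R=1$.

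\emph{Step 1: weighted energy estimates.} Testing with $\omega U$ and using Lemma~\ref{lem:garding}, we find
\[
\tfrac{\mathrm d}{\mathrm d\sigma}\|U\|_\omega^2+c_0\|DU\|_\omega^2+2\int\omega U^4\le C\|U\|_\omega^2 .
\]
Since $\omega$ is integrable, $\int\omega U^4\gtrsim\|U\|_\omega^4$. Hence $\|U(\sigma)\|_\omega^2\lesssim1/\sigma$ for $\sigma\le1$, and
\[
\int_{1/4}^1\Big(\|DU\|_\omega^2+\int\omega U^4\Big)\dd\sigma\lesssim1 .
\]
Let $Z=\partial_\sigma U$ and $Y=(\sigma-\frac14)Z$. Then
\[
\partial_\sigma Y+\aA Y+3U^2Y=-\aA U-U^3,\qquad Y(\tfrac14)=0 .
\]
Test with $\omega Y$, and use Lemma~\ref{lem:garding}, \eqref{eq:bdd} and $|U^3Y|\le U^2Y^2+U^4$. This gives
\[
\tfrac{\mathrm d}{\mathrm d\sigma}\|Y\|_\omega^2+c_0\|DY\|_\omega^2\lesssim\|Y\|_\omega^2+\|DU\|_\omega^2+\int\omega U^4 .
\]
By Gronwall's inequality,
\begin{equation}\label{eq:Z}
\sup_{1/2\le\sigma\le1}\|Z\|_\omega^2+\int_{1/2}^1\|DZ\|_\omega^2\dd\sigma\lesssim1 .
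\end{equation}
Finally, testing $\aA U+U^3=-Z$ at time $1$ with $\omega U$ gives
\begin{equation}\label{eq:U1}
\|U(1)\|_\omega^2+\|DU(1)\|_\omega^2+\int\omega U(1)^4\lesssim1 .
\end{equation}
In particular $\av{U(1)}_{2,r}\lesssim r^{-d/4}$. For $d\le3$ this is \eqref{eq:morrey} with $\gamma=\frac14$. In Steps 2 and 3 we assume $4\le d\le6$.

\emph{Step 2: a singular weight.} Let $\psi\in H^{1,2}(G)$ vanish outside $B_1$. By the choice of $\tau_G$, the inequalities of Poincar\'e, Hardy and Sobolev give
\begin{equation}\label{eq:hardy}
\|\psi/|x|\|_2+\|\psi\|_3\lesssim\|\nabla\psi\|_2 .
\end{equation}
Take a smooth $0\le\eta\le1$ supported in $B_1$ with $\eta=1$ on $B_{1/2}$. For $r\le\frac12$ put
\[
\varrho=\eta^4(r^2+|x|^2)^{-\gamma},\qquad\chi=\eta^3\one_{\{|x|\ge1/2\}} .
\]
Then $|\nabla\varrho|\le2\gamma\varrho/|x|+C\chi$. By \eqref{eq:hardy}, every $\psi\in H^{1,2}(G)$ satisfies
\[
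\|\psi\nabla\varrho\|_2^2\le C\gamma^2\|\nabla(\varrho\psi)\|_2^2+C\|\chi\psi\|_2^2 .
\]
We can therefore fix $\gamma\in(0,\frac14]$, independently of $r$, such that
\begin{equation}\label{eq:Bk}
B_k(\psi):=\frac12\int\varrho^2a_k\nabla\psi\cdot\nabla\psi-2\int\psi^2a_k\nabla\varrho\cdot\nabla\varrho\ \ge\ c_0\|\nabla(\varrho\psi)\|_2^2-C\|\chi\psi\|_2^2 .
\end{equation}
The product rule and Cauchy--Schwarz show that
\begin{equation}\label{eq:tests}
\int a_k\nabla\psi\cdot\nabla(\varrho^2\psi)\ge B_k(\psi),\qquad\int a_k\nabla\psi\cdot\nabla(\varrho^2\psi^3)\ge B_k(\psi^2),
\end{equation}
the second inequality for bounded $\psi$.

Write $Z=\psi_1+\psi_2$ with $\psi_1=Z_1-\ell$ and $\psi_2=Z_2+\ell$. By (P), the constant $\ell$ can be chosen at each time so that $\|\psi_k\|_{L^2(G_1)}\lesssim\|Z\|_\omega+\|DZ\|_\omega$. Test $\partial_\sigma Z+\aA Z+3U^2Z=0$ with $\varrho^2Z$. By \eqref{eq:form}, \eqref{eq:tests} and \eqref{eq:Bk},
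\[
\tfrac{\mathrm d}{\mathrm d\sigma}\|\varrho Z\|_2^2\le C\big(\|Z\|_\omega^2+\|DZ\|_\omega^2\big).
\]
Since $\varrho\le\eta/|x|$, \eqref{eq:hardy} and \eqref{eq:Z} give $\int_{1/2}^1\|\varrho Z\|_2^2\dd\sigma\lesssim1$. Hence $\|\varrho Z(1)\|_2\lesssim1$. As $\varrho^{1/2}\le\varrho+\one_{B_1}$, we also have $\|\varrho^{1/2}Z(1)\|_2\lesssim1$.

\emph{Step 3: the elliptic system at time $1$.} Write $U=\phi_1+\phi_2$ with $\phi_1=U_1-\ell$ and $\phi_2=U_2+\ell$. By (P) and \eqref{eq:U1} we can arrange $\|\phi_k\|_{L^2(G_1)}\lesssim1$. Each $\phi_k$ is bounded and solves $(a_k,-Z-U^3)$. Test the $k$-th equation with $\varrho^2\phi_k^3$ and add. The nonlinear term has a sign, because
\[
U^3(\phi_1^3+\phi_2^3)=U^4(\phi_1^2-\phi_1\phi_2+\phi_2^2)\ge0 .
\]
Let $A=\max_k\|\varrho^{1/2}\phi_k\|_6$, so that $A^4=\max_k\|\varrho\phi_k^2\|_3^2$. By \eqref{eq:hardy}--\eqref{eq:tests} and $\chi^2\lesssim\varrho^{3/2}$,
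\[
A^4\lesssim\sum_k\int\big(\varrho^2|Z||\phi_k|^3+\chi^2\phi_k^4\big)\lesssim A^3\Big(\|\varrho^{1/2}Z\|_2+\sum_k\|\phi_k\|_{L^2(G_1)}\Big)\lesssim A^3 .
\]
So $A\lesssim1$. On $G_r$ we have $\varrho\gtrsim r^{-2\gamma}$, and therefore $\av{U(1)}_{2,r}\lesssim\av{U(1)}_{6,r}\lesssim r^{\gamma-d/6}\le r^{\gamma-1}$. This proves \eqref{eq:morrey}.

\emph{Step 4: conclusion.} We return to the original variables. Let $T'\le\tau_G$ lie in the interval of existence, and put $M=\sup_{t\le T'}t^{1/2}\|U(t)\|_\infty$. For $0<\theta\le\frac15$,
\[
U(t)=S(\theta t)U((1-\theta)t)-\cK_{(1-\theta)t}(U^3)(t).
\]
By \eqref{eq:uloc} and \eqref{eq:morrey}, $M\le C\theta^{(\gamma-1)/2}+C\theta M^3$. Choosing $\theta=c_0/(1+M^2)$ with $c_0$ small gives $M\le C(1+M)^{1-\gamma}+M/2$. Hence $M\lesssim1$.
\end{proof}

The second bound transfers this decay to the forced equation.

\begin{lemma}[\textit{A priori} bound on $u$]\label{lem:scales}
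Fix $\cP$, possibly empty. For every sufficiently small $\eps>0$ there are $L>4$ and $\theta_*>0$, independent of $T$, with the following property. Let $u\in\cX(0,T)$ and $0<\theta\le\theta_*$. Suppose that for every interval $J\subset(0,T)$ with $|J|\le\theta$ there is $y\in\cX(J)$ such that $\|y\|_J\le\eps^2$ and $v=u-y$ is a mild solution of $\partial_tv+\aA v=-F(u)$ on $J$. Then
\[
\|u\|_I\le\eps\qquad\text{for all intervals }I\subset(0,T)\text{ with }L|I|\le\min\{\theta,\inf I\}.
\]
\end{lemma}

\begin{proof}
Put $L=4+8C_0^2\eps^{-2}$ and $\theta_*=\min\{\eps^4,\tau_G\}$. The constants in this proof do not depend on $\eps$. Consider the statement
\begin{equation}\tag{$H_\tau$}
\|u\|_I\le\eps\quad\text{for all }I\subset(0,T)\text{ with }|I|=\tau\text{ and }\inf I\ge L\tau .
\end{equation}
By \eqref{eq:small}, it holds for all small $\tau$. It suffices to show that $(H_\tau)$ implies $(H_{2\tau})$ when $L\tau\le\theta$.

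Let $I=(t_1-2\tau,t_1)\subset(0,T)$ with $\inf I\ge2L\tau$, and let $J=(t_1-L\tau,t_1)$. Then $(H_\tau)$ applies to every subinterval of $J$ of length $\tau$. Take $y$ and $v$ for $J$. On the first subinterval of length $\tau$, the norm of $v$ is at most $2\eps$. By Lemma~\ref{lem:tri}(c), this subinterval contains a time $t_*$ with
\[
\|S(\tau)v(t_*)\|_\infty\lesssim\eps\tau^{-1/2}.
\]
Put $t_0=t_*+\tau$ and $J'=(t_0,t_1)$. Let $U$ solve the unforced equation on $J'$ with $U(t_0)=S(\tau)v(t_*)$. Lemma~\ref{lem:unforced} gives
\begin{equation}\label{eq:Ubounds}
|J'|\,\|U\|_{L^\infty(J'\times G)}^2\lesssim L\eps^2\lesssim1,\qquad\|U\|_I\le C_0\Big(\frac{2\tau}{(L-4)\tau}\Big)^{1/2}=\frac\eps2 .
\end{equation}
On $J'$ the difference $e=u-U$ solves
\begin{equation}\label{eq:e}
e+\cK_{t_0}(3U^2e)=g-\cK_{t_0}\big(3Ue^2+e^3-(a+1)(U+e)^2+a(U+e)\big),
\end{equation}
where $g=y-\cK_{t_*}(\one_{(t_*,t_0)}F(u))$. By Lemma~\ref{lem:tri}(a), $(H_\tau)$ and $\tau\le\eps^2$,
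\[
\|g\|_{J'}\lesssim\eps^2+L^{1/2}\big(\eps^3+\tau^{1/2}\eps^2+\tau\eps\big)\lesssim\eps^2 .
\]

The Volterra operator $e\mapsto\cK_{t_0}(3U^2e)$ acts on each of the spaces that make up $\cX(J')$. Its $n$-th power has norm at most $(C|J'|\,\|U\|_{L^\infty}^2)^n/n!$. By \eqref{eq:Ubounds}, the left-hand side of \eqref{eq:e} is thus an isomorphism of $\cX(J')$ whose inverse has norm at most $C$.

Next, $\|U\|_{J'}\lesssim1$ and $\|1\|_{J'}\le\eps^2$. On the ball $\|e\|_{J'}\le\rho\le1$, Lemma~\ref{lem:tri}(a) shows that the last term in \eqref{eq:e} has norm at most $C(\rho^2+\eps^2)$ and Lipschitz constant at most $C(\rho+\eps^2)$. For small $\eps$, the contraction principle yields a solution of \eqref{eq:e} with norm at most $C\eps^2$. Solutions of \eqref{eq:e} in $\cX(J')$ are unique, by \eqref{eq:small} and Lemma~\ref{lem:tri}(a) on short intervals. So this solution is $e$, and $\|u\|_I\le\eps/2+C\eps^2\le\eps$.
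\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Extend $h$ by zero. By Lemmas~\ref{lem:stoch}(a) and~\ref{lem:data}, there is a deterministic $\cP\ne\emptyset$ such that almost surely $\xi\in\cX(0,T')$ for all $T'$. Fix such a path, let $u$ be the solution from Proposition~\ref{prop:local}, and suppose that $T_{\max}<\infty$. Fix $\eps\le\eps_0$ as in Lemma~\ref{lem:scales}.

For $T'\in(T_{\max}/2,T_{\max})$ put $\mu=\sup_{t<T'}\|\cM u(t)\|_d$. This is finite by Lemma~\ref{lem:tri}(c). On $J=(t_0,t_1)\subset(0,T')$ take $y=\xi-\cK_{t_0}\cM u$. Then $u-y$ is a mild solution as required in Lemma~\ref{lem:scales}. Since $\|S(t)\|_{L^d\to L^\infty}\lesssim t^{-1/2}$,
\[
\|y\|_J\le\|\xi\|_J+C|J|\mu .
\]
By \eqref{eq:small}, Lemma~\ref{lem:scales} applies on $(0,T')$ with $\theta=c_1/(1+\mu)$. Here $0<c_1\le T_{\max}/2$ depends on the path but not on $T'$.

Cover $(T_{\max}/2,T')$ by $O(1/\theta)$ intervals of length at most $\theta/L$. On each of them $\int\|u\|_d\dd t\lesssim\theta^{1/2}$, by Lemma~\ref{lem:tri}(c). Hence, with $C$ independent of $T'$,
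\[
\mu\le c\int_0^{T'}\|u\|_d\dd t\le C+C\theta^{-1/2}\le C+C(1+\mu)^{1/2}.
\]
So $\mu$ stays bounded and $\theta$ stays away from zero as $T'\to T_{\max}$. For $t_0$ close to $T_{\max}$, Lemma~\ref{lem:scales} now gives $\|u\|_{(t_0,T')}\le\eps$ for all $T'<T_{\max}$. This contradicts \eqref{eq:blowup}.

Two solutions of Serrin class lie in $\cX(0,T)$ for the union of their sets $\cP$, so they coincide. Continuous dependence is part of Proposition~\ref{prop:local}. In particular, the restriction of $u$ to $(0,t)$ is a continuous function of $u_0$, $w_0$ and $z|_{(0,t)}$, which gives adaptedness.

(b) Write $Y(I)=L^{3p_1}(I;L^{3q_1}(G))$ and $y=z-\cK_0w$. The function $\cK_0\cM u$ is bounded. Also $\cK_0(e^{-b\,\cdot}w_0)\in L^\infty(0,T;L^{3q_1})$, because $q_1>d/3$. Thus $y\in Y(0,T)\cap\cX(0,T)$, and $\tilde v=u-y$ is a mild solution of
\[
\partial_t\tilde v+\aA\tilde v=-B(\tilde v+y),\qquad B=(u-a)(u-1).
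\]
Let $I=(t_0,t_0+2\tau)\subset(0,T)$ with $t_0>0$, and let $I^+$ be its right half. Put $\chi(t)=\min\{1,(t-t_0)/\tau\}$. Then
\[
\chi\tilde v+\cK_{t_0}(B\chi\tilde v)=\cK_{t_0}(\chi'\tilde v)-\cK_{t_0}(B\chi y).
\]
By \eqref{eq:small} and Lemma~\ref{lem:tri}(a),(b), there is $\tau_0>0$ such that, for $\tau\le\tau_0$ and all $t_0$, the operator $\cK_{t_0}(B\,\cdot)$ has norm at most $\frac12$ on both $\cX(I)$ and $Y(I)$. By Lemma~\ref{lem:tri}(c), $|\cK_{t_0}(\chi'\tilde v)|\lesssim\tau^{-1/2}\|\tilde v\|_{(0,T)}$. The Neumann series for $\chi\tilde v$ therefore converges in both spaces, and
\[
\|\tilde v\|_{Y(I^+)}\le C\big(\tau^{\frac1{3p_1}-\frac12}+\|y\|_{Y(0,T)}\big).
\]
It follows that $u\in Y(\delta,T)$ for all $\delta>0$. For $t_0=\tau$, H\"older's inequality gives $\int_{2\tau}^{3\tau}\|\tilde v\|_{3q_1}\dd t\le C(\tau^{1/2}+\tau^{1-1/(3p_1)})$. Summing over $\tau=(2/3)^j$ shows that $u\in L^1(0,T;L^{3q_1})$.

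These two facts give the assertion on $w$. They also show that $v$ and $F(u)+w$ lie in $L^{p_1}(\delta,T;L^{q_1})$ for all $\delta>0$. Multiply $v$ by a cutoff function in time and apply Proposition~\ref{prop:semigroup}(b).
\end{proof}

\subsection{Bounds in $L^P$}

Let now $u_0,w_0\in L^2(G)$ and $z\in L^4(Q_T)$. The operator
\[
(v,w)\mapsto\big(\aA v+F(v+z)+w,\ bw-c(v+z)\big)
\]
becomes monotone and coercive when a multiple of the identity is added. By \cite[Ch.~2]{Li}, \eqref{eq:main} therefore has a unique \emph{variational solution}, with
\[
v=u-z\in C([0,T];L^2(G))\cap L^2(0,T;H^{1,2}(G))\cap L^4(Q_T),\qquad w\in C([0,T];L^2(G)).
\]
Put $\vartheta(t)=\min\{t^{-1/2},\|u_0\|_\infty\}$, where $\|u_0\|_\infty=\infty$ is allowed.

\begin{theorem}\label{thm:LP}
Let $2\le d\le6$ and assume (A). There is $C_1$, depending only on $G,a_1,a_2,a$, such that $u^\sharp=(|u|-C_1\vartheta)_+$ satisfies the following estimates. The constant $C$ depends also on $b,c,T,P$, but not on the data or the noise.
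\begin{enumerate}[(a)]
\item For $4\le P\le\infty$,
\[
\|u^\sharp\|_{L^P(Q_T)}\le C\big(1+\|z\|_{L^P(Q_T)}+\|w_0\|_{P/3}^{1/3}\big).
\]
\item For $8<P<\infty$ and $\mathcal F_0$-measurable data,
\[
\E\int_{Q_T}(u^\sharp)^P\le C\Big(1+\E\|w_0\|_{P/3}^{P/3}+\E\int_{Q_T}|h|^{P/2}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
No scaling condition is imposed here. If the right-hand side of (a) is finite for some $P<\infty$, then $F(u)+w\in L^{P/3}((\delta,T)\times G)$. By Proposition~\ref{prop:semigroup}(b), the variational solution is then strong on $(\delta,T)$, in the class of Theorem~\ref{thm:main}(b) with $p_1=q_1=P/3$. Estimate (b) plays the role that It\^o's formula for $\|u\|_{P-2}^{P-2}$ plays for the Laplacian.
\end{remark}

\begin{lemma}[Level set estimate]\label{lem:level}
Let $y\in L^4(Q_T)$ and $g\in L^{4/3}(Q_T)$. Let $v$ be the variational solution of
\[
\partial_tv+\aA v+F(v+y)=g,\qquad v(0)=u_0\in L^2(G).
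\]
Put $u=v+y$ and, for $\lambda\ge1$, $\Lambda(t)=\lambda+\vartheta(t)$. There is $C_1$ as in Theorem~\ref{thm:LP} such that the following holds.
\begin{enumerate}[(a)]
\item If $|y|\le\Lambda$ and $|g|\le\Lambda^3$, then $|u|\le C_1\Lambda$ a.e.
\item In general, with $C$ depending on $T$,
\[
\int_{\{u^\sharp>2C_1\lambda\}}(u^\sharp)^4\le C\int_{\{|y|>\lambda\}}y^4+C\int_{\{|g|>\lambda^3\}}|g|^{4/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $|y|\le\mu$ and $|g|\le\mu^3$ for a constant $\mu\ge1$, and that $u_0$ is bounded. A contraction argument gives a bounded solution with
\begin{equation}\label{eq:short}
|u|\lesssim\mu+\|u_0\|_\infty\qquad\text{for }t\le c_0(\mu+\|u_0\|_\infty)^{-2}.
\end{equation}
It continues as long as it stays bounded, and it coincides with the variational solution. On $J=(t_0,t_1)$ apply Lemma~\ref{lem:scales} with $\cP=\emptyset$ and with $y+\cK_{t_0}g$ in place of $y$. Since
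\[
\|y+\cK_{t_0}g\|_J\le|J|^{1/2}\mu+C|J|^{3/2}\mu^3,
\]
we may take $\theta=c_0\mu^{-2}$. The conclusion is
\begin{equation}\label{eq:cdfi}
|u|\lesssim\mu+t^{-1/2}.
\end{equation}
In particular the bounded solution is global. By monotonicity, $v\in C([0,T];L^2)$ depends continuously on $u_0\in L^2(G)$. So \eqref{eq:cdfi} holds for all $u_0\in L^2(G)$.

In the general case, $\Lambda$ is nonincreasing and $\Lambda(t/2)\le\sqrt2\Lambda(t)$. Starting \eqref{eq:cdfi} at half the time gives $|u|\lesssim\Lambda+t^{-1/2}$. This proves (a) if $u_0$ is unbounded. If $u_0$ is bounded, it proves (a) for $t\ge c_0(\lambda+\|u_0\|_\infty)^{-2}$. For smaller $t$ use \eqref{eq:short} with $\mu=\lambda+\|u_0\|_\infty$.

(b) Split $y=y'+y''$ and $g=g'+g''$, where $y'=y\one_{\{|y|\le\Lambda\}}$ and $g'=g\one_{\{|g|\le\Lambda^3\}}$. Let $u'=v'+y'$ be the solution for the data $u_0,y',g'$. By (a), $|u'|\le C_1\Lambda$. Put $e=u-u'$, so that $v-v'=e-y''$. The energy inequality reads
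\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|v-v'\|_2^2+\int_G(F(u)-F(u'))e\le\int_G(F(u)-F(u'))y''+\int_Gg''(e-y'').
\]
We have $(F(u)-F(u'))e\ge\frac18e^4-Ce^2$. Where $y''\ne0$, we have $1+|u'|\lesssim|y''|$. Therefore
\[
|F(u)-F(u')||y''|\lesssim|e|^3|y''|+|e||y''|^3,\qquad e^2\le2(v-v')^2+2(y'')^4 .
\]
Young's and Gronwall's inequalities give
\[
\int_{Q_T}e^4\le C\int_{Q_T}\big((y'')^4+|g''|^{4/3}\big).
\]
Finally, $u^\sharp\le|e|+C_1\lambda$. Hence $u^\sharp\le2|e|$ on $\{u^\sharp>2C_1\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
Constants may depend on $T$. Let $P<\infty$, and let $\lambda$ run through $1,2,4,\dots$. For (a) we apply Lemma~\ref{lem:level}(b) with $y=y_\lambda:=z$ and $g=-w$. For (b) we apply it with $y=y_\lambda:=z_\lambda$ and $g=\lambda^2z_\lambda-w$. This is admissible because $u-z_\lambda=v+\lambda^2\cK_0z_\lambda$. In both cases
\begin{equation}\label{eq:levels}
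\int_{\{u^\sharp>2C_1\lambda\}}(u^\sharp)^4\lesssim\rho_\lambda+\int_{\{|w|>\lambda^3/2\}}|w|^{4/3},\qquad\rho_\lambda:=\int_{\{|y_\lambda|>\lambda/2\}}y_\lambda^4 .
\end{equation}
Put $\Xi=\sum_\lambda\lambda^{P-4}\rho_\lambda$ if $P>4$, and $\Xi=\rho_1$ if $P=4$. Multiply \eqref{eq:levels} by $\lambda^{n-4}$ and sum; if $n=4$, use only $\lambda=1$. This gives
\[
\int_{Q_T}(u^\sharp)^n\lesssim1+\Xi+\int_{Q_T}|w|^{n/3},\qquad4\le n\le P .
\]
Since $t^{-1/2}$ is integrable,
\begin{equation}\label{eq:Mu}
\|\cM u\|_{L^n(Q_T)}\lesssim1+\|u^\sharp\|_{L^n(Q_T)},\qquad n\geq1 .
\end{equation}
Suppose that $\Xi$ and $\|w_0\|_{P/3}$ are finite. Then $u^\sharp\in L^n$ implies $u^\sharp\in L^{\min\{3n,P\}}$. Starting from $n=4$, we reach $u^\sharp\in L^P$. The term $\|u^\sharp\|_{L^P}^{P/3}$ coming from $w$ can now be absorbed, and
\begin{equation}\label{eq:Xi}
\int_{Q_T}(u^\sharp)^P\lesssim1+\Xi+\|w_0\|_{P/3}^{P/3}.
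\end{equation}

(a) For $y_\lambda=z$ we have $\Xi\lesssim\int_{Q_T}|z|^P$, which settles $P<\infty$. Let $P=\infty$. By the case $P=d+3$, \eqref{eq:Mu} and Proposition~\ref{prop:semigroup}(a),
\[
|\cK_0\cM u|\lesssim1+\|z\|_{L^\infty(Q_T)}+\|w_0\|_\infty^{1/3}.
\]
Now apply Lemma~\ref{lem:level}(a) with $y=z-\cK_0\cM u$ and $g=-e^{-bt}w_0$.

(b) Write $z_\lambda=z_\lambda'+z_\lambda''$, according to the splitting $h=h\one_{\{|h|\le\lambda^2\}}+h\one_{\{|h|>\lambda^2\}}$. Then
\[
\rho_\lambda\lesssim\int_{Q_T}\big(\lambda^{4-P}|z_\lambda'|^P+|z_\lambda''|^4\big).
\]
Lemma~\ref{lem:stoch}(c) and $P>8$ give
\[
\E\,\Xi\lesssim\E\int_{Q_T}\Big(\sum_{\lambda^2\ge|h|}\lambda^{-P}|h|^P+\sum_{\lambda^2<|h|}\lambda^{P-8}|h|^4\Big)\lesssim\E\int_{Q_T}|h|^{P/2}.
\]
Take expectations in \eqref{eq:Xi}.
\end{proof}

\subsection{Global existence for conductance noise}

Finally, let $h=H(x,u)$. We assume that $H\colon G\times\R\to\cH$ is measurable, and locally Lipschitz in $u$ uniformly in $x$. Quadratic growth of $H$ is critical for the scaling in Remark~\ref{rem:main}(ii).

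\begin{theorem}\label{thm:mult}
Let $2\le d\le6$ and assume (A). There is $\kappa>0$, depending only on $G,a_1,a_2,a,b,c$, with the following property. Suppose that
\[
|H(x,u)|\le\kappa u^2+K\qquad\text{for some }K\ge0 ,
\]
and let $u_0,w_0\in L^\infty(G)$. Then \eqref{eq:main} with $h=H(\cdot,u)$ has a unique global adapted mild solution whose paths are bounded on $Q_T$ for every $T$. It has the regularity stated in Theorem~\ref{thm:main}(b) for all finite $p_1>1$ and $q_1>\max\{1,\frac d3\}$.
\end{theorem}

\begin{proof}
Truncate $u$ in $F$, in $H$ and in the equation for $w$. The resulting problem has Lipschitz coefficients on $L^2(G)^2$, and hence a unique solution \cite[Ch.~7]{DZ}. By Lemma~\ref{lem:stoch}(b), $u-S(\cdot)u_0$ is continuous with values in $L^\infty(G)$. Removing the truncation in the usual way, we obtain a unique maximal bounded solution. It is defined up to $\lim_n\tau_n$, where $\tau_n$ is the first time at which $\|u(t)-S(t)u_0\|_\infty=n$.

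Let $T=1$ and $P=2d+6$. The process $h_n=H(\cdot,u)\one_{[0,\tau_n]}$ is bounded. Let $u^n$ be the variational solution for the current noise $h_n$. It agrees with $u$ up to time $\tau_n$, so $|h_n|\le\kappa(u^n)^2+K$. Theorem~\ref{thm:LP}(b) shows that $\E\int_{Q_1}|u^n|^P$ is finite and that
\[
\E\int_{Q_1}|u^n|^P\le C\big(1+\|u_0\|_\infty^P+\|w_0\|_\infty^{P/3}+K^{P/2}\big)+C\kappa^{P/2}\,\E\int_{Q_1}|u^n|^P .
\]
Here $C$ depends only on $G,a_1,a_2,a,b,c$. Fix $\kappa$ with $C\kappa^{P/2}\le\frac12$. Then $(h_n)$ is bounded in $L^{d+3}(\Omega\times Q_1;\cH)$. Lemma~\ref{lem:stoch}(b) and Theorem~\ref{thm:LP}(a) with exponent $\infty$ yield
\[
\sup_n\E\|u^n\|_{L^\infty(Q_1)}^{d+3}<\infty .
\]
Hence $\mathbb P(\tau_n\le1)\to0$, and the solution exists and is bounded on $[0,1]$ almost surely.

The argument is unchanged for random initial data with a deterministic bound. We restart at time $1$ on the $\mathcal F_1$-measurable events $\{\|u(1)\|_\infty+\|w(1)\|_\infty\le j\}$, $j\in\mathbb N$, and continue inductively. Since $h=H(\cdot,u)$ and $z$ are almost surely bounded on $Q_T$, Theorem~\ref{thm:main}(b) gives the regularity.
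\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{Reaction-diffusion equations with transport noise and critical superlinear diffusion: global well-posedness of weakly dissipative systems}, arXiv:2301.06897.

\bibitem{BK} M.~Bendahmane and K.~H.~Karlsen, \emph{Stochastically forced cardiac bidomain model}, Stochastic Process. Appl. \textbf{129} (2019), 5312--5363.

\bibitem{BCP} Y.~Bourgault, Y.~Coudi\`ere and C.~Pierre, \emph{Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology}, Nonlinear Anal. Real World Appl. \textbf{10} (2009), 458--482.

\bibitem{COW} I.~Chevyrev, T.~Oh and Y.~Wang, \emph{Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity}, arXiv:2205.14488.

\bibitem{CS} P.~Colli Franzone and G.~Savar\'e, \emph{Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level}, in: Evolution Equations, Semigroups and Functional Analysis, Birkh\"auser, 2002, 49--78.

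\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Da} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Gi} Y.~Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system}, J. Differential Equations \textbf{62} (1986), 186--212.

\bibitem{GK} Y.~Giga and N.~Kajiwara, \emph{On a resolvent estimate for bidomain operators and its applications}, J. Math. Anal. Appl. \textbf{459} (2018), 528--555.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HHS} M.~Hieber, A.~Hussein and M.~Saal, \emph{Global strong well-posedness of the stochastic bidomain equations with FitzHugh--Nagumo transport}, SIAM J. Math. Anal. \textbf{55} (2023). Statements are quoted from arXiv:2002.03960.

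\bibitem{HMS} M.~Hieber, O.~Misiats and O.~Stanzhytskyi, \emph{On the bidomain equations driven by stochastic forces}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 6159--6177.

\bibitem{HP1} M.~Hieber and J.~Pr\"uss, \emph{On the bidomain problem with FitzHugh--Nagumo transport}, Arch. Math. \textbf{111} (2018), 313--327.

\bibitem{HP2} M.~Hieber and J.~Pr\"uss, \emph{Bounded $H^\infty$-calculus for a class of nonlocal operators: the bidomain operator in the $L_q$-setting}, Math. Ann. \textbf{378} (2020), 1095--1127.

\bibitem{KMS} O.~Kapustyan, O.~Misiats and O.~Stanzhytskyi, \emph{Strong solutions and asymptotic behavior of bidomain equations with random noise}, arXiv:2111.06485.

\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MW} A.~Moinat and H.~Weber, \emph{Local bounds for stochastic reaction diffusion equations}, arXiv:1808.10401.

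\bibitem{NVW} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic integration in Banach spaces -- a survey}, in: Stochastic Analysis: A Series of Lectures, Birkh\"auser, 2015, 297--332.

\bibitem{ON} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. II. Parabolic equations}, Indiana Univ. Math. J. \textbf{56} (2007), 879--908.

\bibitem{Sa} M.~Salins, \emph{Global solutions for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity}, Electron. J. Probab. \textbf{27} (2022), Paper No.~12.

\bibitem{Ta} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem{Tr} G.~M.~Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

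\bibitem{We} L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\end{thebibliography}

\end{document}
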